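# Doubly Heteroscedastic Matrix Denoising without Message Passing: Short Proofs of the Spectral and Bayesian Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang and Mondelli proposed a spectral estimator for a rank-one matrix observed in Gaussian noise with correlated rows and columns, and determined its limiting singular values, overlaps and mean square errors. Their proof combines state evolution for approximate message passing with the spectral theory of separable covariance matrices. We prove the same theorem from Slepian's inequality, Gaussian concentration and the Schur complement formula. The argument needs neither of their two technical hypotheses, and it confirms their conjecture that a spectral gap opens whenever the signal is above the weak recovery threshold. One integration by parts then yields their formula for the minimum mean square error, with no interpolation. It also gives a Bayes-optimal spectral estimator when both covariances are non-trivial.

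## 1 Introduction

Estimating a low-rank matrix from a noisy copy is the basic model of principal component analysis. When the noise is correlated along both rows and columns, the singular vectors of the data, whitened or not, may miss a signal that can be recovered. Zhang and Mondelli [23] found the right remedy for a rank-one signal: a two-sided rescaling $A^*$ of the data matrix $A$. Their main theorem says that, above the weak recovery threshold, the top singular value of $A^*$ tends to $1$, the second tends to an explicit number $\sigma_2^*$, and the top singular vectors give estimators with explicit errors.

The proof in [23] is long and rests on substantial outside results. It constructs an approximate message passing (AMP) algorithm, reduces it in two steps to the state evolution theorem for non-separable denoisers [5, 12], and shows through three nested limits that the iterates align with the singular vectors. The second singular value is taken from the theory of separable covariance matrices [8, 21, 22]. The inequality $\sigma_2^*<1$ is assumed, and is conjectured to be automatic.

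**Main contributions.**

1. We give a short, self-contained proof of the whole spectral theorem of [23, Section 5], including the limit of the second singular value, for all priors of mean $0$ and variance $1$; see Theorem 4.2. The inequality $\sigma_2^*<1$ becomes a conclusion, and the regularity assumption at the spectral edges of the covariances is dropped.

2. We deduce the other principal result of [23], the minimum mean square error (MMSE) of the whitened signals under Gaussian priors; see Theorem 5.1. The deduction covers every signal-to-noise ratio. It also gives the MMSE of the original signals and a spectral estimator attaining it.

**Proof techniques.** The threshold condition supplies two explicit solutions of a pair of strictly convex scalar equations. Their midpoint, inserted into Slepian's inequality, shows that the rescaled noise has norm less than $1$. The top singular vectors can then be written down, up to a vanishing error, by inverting one matrix. Since the signals have independent entries, only two matrix diagonals have to be computed, and one Schur complement gives both. The same Schur complement locates the second singular value. We quote no theorem on AMP or on the spectra of random matrices.

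## 2 Related work

We know of no proof of the spectral theorem other than the one in [23]. The usual random matrix route to such a statement would start from the limiting spectrum of separable covariance matrices [21], the description of its support [8], and either the absence of outliers [18] or local laws. Ding and Yang [9] use local laws for spikes placed in the covariances, under an edge regularity condition. The proof below does without these inputs.

Outliers pinned at $1$ also occur in neighbouring models. Mergny, Ko and Krzakala [16] treat block variance profiles, and Yang, Sen and Lu [20] treat multi-view Wigner models. Both relate a Dyson equation at the point $1$ to the recovery threshold, and our two explicit solutions are the counterpart of that relation. Bandeira, Cipolloni, Schröder and van Handel [2] obtain such transitions from sharp matrix concentration and Lehner's formula [15] for the edge of a free operator. Our definition of $\sigma_2^*$ is a two-parameter form of Lehner's formula.

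The individual tools are classical. The comparison process goes back to Chevet and Gordon [13]. Collins and Yamagishi [7] derive Lehner-type bounds by Gaussian comparison. Du, Hu and Lepsveridze [10], the closest work in method, combine Gordon's inequality with an outlier equation for two-view models. Removing one row from a resolvent is standard [1], and so is finding an outlier's singular vectors by applying the noise resolvent to the spike [4]. What we add is an arrangement in which these tools suffice without any limiting spectral measure.

MMSE formulas for spiked matrices are usually obtained by computing a free energy through interpolation and then differentiating it [3, 11, 17, 23]. We instead show that the posterior second moment concentrates on the approximate kernel of an explicit matrix. This picture is familiar from the spherical spin glass [14], but we have not seen the short derivation of Appendix C elsewhere.

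## 3 Problem setup

We work under the standing assumptions of [23]. The observation is

$$A=\frac{\lambda}{n}u^*{v^*}^\top+\Xi^{1/2}\widetilde W\Sigma^{1/2}\in\mathbb R^{n\times d},\qquad n/d\to\delta\in(0,\infty). \tag{1}$$

Here $\lambda\ge0$ is fixed, and $u^*\sim P^{\otimes n}$, $v^*\sim Q^{\otimes d}$ and $\widetilde W$ are independent. The priors $P,Q$ have mean $0$ and variance $1$, and $\widetilde W$ has i.i.d. $\mathcal N(0,1/n)$ entries.

The covariances $\Xi,\Sigma$ are deterministic and positive definite. Their empirical spectral distributions converge weakly to the laws of random variables $\bar\Xi,\bar\Sigma$, which have mean $1$ and compact support in $(0,\infty)$. The covariances have *no outliers*: for each $\varepsilon>0$, all their eigenvalues eventually lie within $\varepsilon$ of the respective supports.

Let $(\mu^*,\nu^*)$ be the largest non-negative solution of

$$\mu=\frac\lambda\delta\,\mathbb E\left[\frac{\lambda\nu}{\bar\Sigma(\lambda\nu+\bar\Sigma)}\right],\qquad \nu=\lambda\,\mathbb E\left[\frac{\lambda\mu}{\bar\Xi(\lambda\mu+\bar\Xi)}\right]. \tag{2}$$

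This is the fixed point system of [23], whose variables are $q_u^*=\nu^*/\lambda$ and $q_v^*=\delta\mu^*/\lambda$ (both are $0$ if $\lambda=0$). For $\lambda>0$, the two right-hand sides are increasing, strictly concave, bounded, and zero at the origin, and so is their composition. A positive solution therefore exists exactly when the composition has slope above $1$ at the origin, that is, when

$$\frac{\lambda^4}{\delta}\,\mathbb E[\bar\Xi^{-2}]\,\mathbb E[\bar\Sigma^{-2}]>1. \tag{3}$$

It is then unique. If (3) fails, $\mu^*=\nu^*=0$.

## 4 Spectral estimator

Assume (3) throughout this section, and set

$$b^*=\frac1\delta\,\mathbb E\left[\frac{\lambda}{\lambda\nu^*+\bar\Sigma}\right],\qquad c^*=\mathbb E\left[\frac{\lambda}{\lambda\mu^*+\bar\Xi}\right]. \tag{4}$$

Adding (2) and (4) gives an identity on which both of our proofs turn:

$$\mu^*+b^*=\frac\lambda\delta\,\mathbb E[\bar\Sigma^{-1}],\qquad \nu^*+c^*=\lambda\,\mathbb E[\bar\Xi^{-1}]. \tag{5}$$

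With $\widetilde A=\Xi^{-1/2}A\Sigma^{-1/2}$, the pre-processed matrix of [23] is

$$A^*=D_u^{-1/2}\widetilde A D_v^{-1/2},\qquad D_u=(\mu^*+b^*)I_n+\frac{\Xi}{\lambda},\qquad D_v=(\nu^*+c^*)I_d+\frac{\Sigma}{\lambda}. \tag{6}$$

Write $\sigma_i(\cdot)$ for the $i$-th largest singular value. Let $(u_1,v_1)$ be a top pair of unit singular vectors, so that $A^*v_1=\sigma_1(A^*)u_1$. The estimators $\hat u,\hat v$ of [23] are the positive multiples of

$$\Xi^{1/2}(\lambda\mu^*I_n+\Xi)D_u^{-1/2}u_1,\qquad \Sigma^{1/2}(\lambda\nu^*I_d+\Sigma)D_v^{-1/2}v_1 \tag{7}$$

with norms $\eta_u\sqrt n$ and $\eta_v\sqrt d$, where

$$\eta_u=\sqrt{\frac{\lambda\mu^*}{\lambda\mu^*+1}},\qquad \eta_v=\sqrt{\frac{\lambda\nu^*}{\lambda\nu^*+1}}.$$

To describe the second singular value, put $\bar D_u=\mu^*+b^*+\bar\Xi/\lambda$ and $\bar D_v=\nu^*+c^*+\bar\Sigma/\lambda$. For $s>0$, let

$$f_s(b)=\mathbb E\left[\frac1{s\bar D_u-b}\right],\qquad g_s(c)=\frac1\delta\,\mathbb E\left[\frac1{s\bar D_v-c}\right],$$

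defined for $b<s\min\operatorname{supp}\bar D_u$ and $c<s\min\operatorname{supp}\bar D_v$. Both functions are strictly increasing and strictly convex, and both strictly decrease as $s$ grows.

Call a pair $(b,c)$ in this domain *feasible at level $s$* if $c\ge f_s(b)$ and $b\ge g_s(c)$. Call it a *solution at level $s$* if both are equalities, and define the *slope* of a solution as $f_s'(b)g_s'(c)$. Finally, set

$$\sigma_2^*=\inf\{s>0:\text{ some pair is feasible at level } s\}. \tag{8}$$

The following proposition is proved in Appendix A.

**Proposition 4.1.** *Assume (3).*

1. *$\sigma_2^*<1$.*
2. *The pair $(b^*,c^*)$ is the unique solution at level $1$ with slope less than $1$.*
3. *The number (8) equals the number $\sigma_2^*$ of [23] whenever the latter is defined.*

We can now state the main theorem.

**Theorem 4.2.** *Assume (3). The following limits hold in probability:*

$$\sigma_1(A^*)\to1,\qquad \sigma_2(A^*)\to\sigma_2^*<1, \tag{9}$$

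$$\frac{|\langle\hat u,u^*\rangle|}{\|\hat u\|\,\|u^*\|}\to\eta_u,\qquad \frac{|\langle\hat v,v^*\rangle|}{\|\hat v\|\,\|v^*\|}\to\eta_v, \tag{10}$$

$$\begin{gathered}\frac{\|u^*{u^*}^\top-\hat u\hat u^\top\|_F^2}{n^2}\to1-\eta_u^4,\qquad \frac{\|v^*{v^*}^\top-\hat v\hat v^\top\|_F^2}{d^2}\to1-\eta_v^4,\\ \frac{\|u^*{v^*}^\top-\hat u\hat v^\top\|_F^2}{nd}\to1-\eta_u^2\eta_v^2.\end{gathered} \tag{11}$$

**Remark 4.3 (Assumptions).** Zhang and Mondelli prove (9)–(11) under two further hypotheses. One is $\sigma_2^*<1$. The other requires certain integrals to diverge at the edges of the supports, which makes their definition of $\sigma_2^*$ well posed. By part 3 of Proposition 4.1, Theorem 4.2 contains their theorem. Part 1 is their conjecture.

**Proof strategy.** Let $W^*=D_u^{-1/2}\widetilde WD_v^{-1/2}$ be the noise part of $A^*$. A feasible pair at level $s$ bounds $\sigma_1(W^*)$ by $s+o(1)$, through Slepian's inequality. Conversely, if $\sigma_3(W^*)$ stays below $s$, the two partial traces of a resolvent form a solution at level $s$. Interlacing then gives $\sigma_2(A^*)\to\sigma_2^*$.

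For the top singular pair, write $\widetilde A=\lambda xy^\top+\widetilde W$, where

$$x=\Xi^{-1/2}u^*/\sqrt n,\qquad y=\Sigma^{-1/2}v^*/\sqrt n,$$

and define

$$L=\begin{pmatrix}D_u&-\widetilde A\\-\widetilde A^\top&D_v\end{pmatrix},\qquad w=\begin{pmatrix}w_u\\w_v\end{pmatrix}=\begin{pmatrix}D_u&-\widetilde W\\-\widetilde W^\top&D_v\end{pmatrix}^{-1}\begin{pmatrix}\mu^*x\\ \nu^*y\end{pmatrix}. \tag{12}$$

Null vectors of $L$ correspond to singular pairs of $A^*$ with singular value $1$. The equations (2) turn out to say that $Lw\to0$, so all overlaps can be read off from $w$. The full proof is in Appendix B.

## 5 Information-theoretic limits

For random vectors $a\in\mathbb R^k$ and $a'\in\mathbb R^l$, let

$$\operatorname{mmse}(a,a')=\frac1{kl}\,\mathbb E\big\|a{a'}^\top-\mathbb E[a{a'}^\top\mid A]\big\|_F^2 .$$

The whitened signals are $\tilde u^*=\Xi^{-1/2}u^*$ and $\tilde v^*=\Sigma^{-1/2}v^*$. Put

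$$m_u=\mathbb E\left[\frac{\lambda\mu^*}{\lambda\mu^*+\bar\Xi}\right],\qquad m_v=\mathbb E\left[\frac{\lambda\nu^*}{\lambda\nu^*+\bar\Sigma}\right].$$

Under (3), let $\hat w=(\hat w_u,\hat w_v)$ be the positive multiple of $(D_u^{-1/2}u_1,D_v^{-1/2}v_1)$ with squared norm $\rho=(\mu^*+\nu^*)/\lambda$.

**Theorem 5.1.** *Let $P=Q=\mathcal N(0,1)$. For every $\lambda\ge0$,*

$$\begin{gathered}\operatorname{mmse}(\tilde u^*,\tilde v^*)\to\mathbb E[\bar\Xi^{-1}]\,\mathbb E[\bar\Sigma^{-1}]-q_u^*q_v^*,\\ \operatorname{mmse}(\tilde u^*,\tilde u^*)\to\mathbb E[\bar\Xi^{-1}]^2-{q_u^*}^2,\qquad \operatorname{mmse}(\tilde v^*,\tilde v^*)\to\mathbb E[\bar\Sigma^{-1}]^2-{q_v^*}^2,\end{gathered} \tag{13}$$

*and*

$$\begin{gathered}\operatorname{mmse}(u^*,v^*)\to1-m_um_v,\\ \operatorname{mmse}(u^*,u^*)\to1-m_u^2,\qquad \operatorname{mmse}(v^*,v^*)\to1-m_v^2.\end{gathered} \tag{14}$$

*Under (3), the limits (14) are attained by the outer products of $\check u=\sqrt n\,\Xi^{1/2}\hat w_u$ and $\check v=\sqrt n\,\Sigma^{1/2}\hat w_v$.*

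The limits (13) are the MMSE theorem of [23, Section 4], stated there for almost every signal-to-noise ratio. The limits (14) are not computed there for general covariances. They show in particular that (3) is the weak recovery threshold.

**Remark 5.2 (Bayes optimality).** Under (3), Jensen's inequality gives $m_u\ge\eta_u^2$, with equality exactly when $\bar\Xi$ is constant. This recovers the optimality of $\hat u$ for $\Xi=I_n$ shown in [23]. In general, optimality is reached by deleting the factor $\lambda\mu^*I_n+\Xi$ from (7) and renormalizing, which amounts to applying the posterior-mean denoiser of [23] once more. The same holds for $\hat v$.

**Proof strategy.** By (5), the gradient of the negative log-posterior at $w^*=(x,y)$ is approximately $n\lambda Lw^*$. Integration by parts then shows that $L\,\mathbb E[w^*{w^*}^\top\mid A]$ tends to zero. Since $L$ is nearly singular in only one direction, the posterior second moment must be close to $\hat w\hat w^\top$. The full proof is in Appendix C.

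## 6 Concluding remarks

The identity (5) accounts for both the spectral gap and the optimality of the method. It provides the second solution at level $1$, which forces $\sigma_2^*<1$, and it ties the pre-processing (6) to the posterior. The argument uses Gaussian noise and gives no rates of convergence. It also says nothing about the nonlinear AMP iteration of [23], which remains the natural way to exploit non-Gaussian priors.

---

# Appendices

**Notation.** The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $o_P(1)$ denotes a term whose norm tends to $0$ in probability. All dimensions are realized on one probability space, with an arbitrary coupling. We write

$$\mathcal S(M)=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix},\qquad D=D_u\oplus D_v,\qquad B={\mu^*}^2\Xi^{-1}\oplus{\nu^*}^2\Sigma^{-1}.$$

The eigenvalues of $\mathcal S(M)$ are $\pm\sigma_i(M)$, padded with zeros. For a square matrix $K$ of size $n+d$, its partial traces are

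$$\tau_u(K)=\frac1n\sum_{k\le n}K_{kk},\qquad \tau_v(K)=\frac1n\sum_{k>n}K_{kk}.$$

We use eigenbases of $\Xi$ and $\Sigma$, so that $D$ and $B$ are diagonal. This preserves the law of $\widetilde W$ and every quantity in the theorems. In Appendix B the signals enter only through Proposition D.3, whose conclusion does not depend on the basis.

## A Proof of Proposition 4.1

By (4), the pair $(b^*,c^*)$ is a solution at level $1$. By (5), so is $(b^*+\mu^*,c^*+\nu^*)$. Under (3), they differ in both coordinates.

*Part 1.* By strict convexity, the midpoint $(b,c)$ of these two solutions satisfies $c>f_1(b)$ and $b>g_1(c)$. By continuity, it is feasible at some level $s<1$.

*Part 2.* Any two distinct solutions at level $1$ can be labelled so that $b_1<b_2$ and $c_1<c_2$. Strict convexity gives

$$f_1'(b_1)<\frac{c_2-c_1}{b_2-b_1}<f_1'(b_2),\qquad g_1'(c_1)<\frac{b_2-b_1}{c_2-c_1}<g_1'(c_2).$$

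Multiplying, we see that the smaller solution has slope below $1$ and the larger has slope above $1$. Hence at most one solution has slope below $1$, and $(b^*,c^*)$ does.

*Part 3.* In our notation, [23] defines $\sigma_2^*$ as $\sqrt{\alpha\beta}$ for a particular triple $(\alpha,\beta,\chi)$ of positive numbers. For this triple, $\alpha\bar D_u-1$ and $\beta\bar D_v-\chi$ are bounded below by a positive constant, and

$$\chi=\mathbb E\frac1{\alpha\bar D_u-1},\qquad \frac1\delta\,\mathbb E\frac1{\beta\bar D_v-\chi}=1,\qquad \frac1\delta\,\mathbb E\frac1{(\beta\bar D_v-\chi)^2}\;\mathbb E\frac1{(\alpha\bar D_u-1)^2}=1 .$$

Put $s_0=\sqrt{\alpha\beta}$, $b_0=\sqrt{\beta/\alpha}$ and $c_0=\chi/b_0$. The three equations say that $(b_0,c_0)$ is a solution at level $s_0$ with slope $1$. If some $(b,c)$ were feasible at a level $s<s_0$, convexity would give

$$c-c_0>f_{s_0}(b)-c_0\ge f_{s_0}'(b_0)(b-b_0),\qquad b-b_0>g_{s_0}(c)-b_0\ge g_{s_0}'(c_0)(c-c_0).$$

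Together these give $c-c_0>c-c_0$, which is impossible. So the infimum in (8) is $s_0$. ∎

## B Analysis of the spectral estimator

### B.1 Removing one row

Fix $s>0$, let $\zeta=1/\log n$, and define

$$H_s=sD-\mathcal S(\widetilde W)=D^{1/2}\big(sI-\mathcal S(W^*)\big)D^{1/2},\qquad R=(H_s-\mathrm i\zeta I)^{-1}. \tag{15}$$

The imaginary shift serves only to ensure that $\|R\|\le\log n$.

**Lemma B.1.** *Almost surely, uniformly over $k\le n$,*

$$\frac1{R_{kk}}=sD_{kk}-\tau_v(R)+o(1),\qquad \frac{(RBR)_{kk}}{R_{kk}^2}=B_{kk}+\tau_v(RBR)+o(1). \tag{16}$$

*The same holds for $k>n$, with $\tau_u$ in place of $\tau_v$.*

*Proof.* Let $k\le n$, and let $a$ be the $k$-th column of $\mathcal S(\widetilde W)$. Delete row and column $k$ from $H_s-\mathrm i\zeta I$, invert, and restore the deleted positions as zeros. The resulting matrix $R'$ is independent of $a$, and $\|R'\|\le\log n$. The Schur complement formula reads

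$$\frac1{R_{kk}}=sD_{kk}-\mathrm i\zeta-a^\top R'a,\qquad R=R'+R_{kk}(e_k+R'a)(e_k+R'a)^\top .$$

In particular $Re_k=R_{kk}(e_k+R'a)$. Since $R=R^\top$, $B$ is diagonal and $(R'a)_k=0$, it follows that

$$(RBR)_{kk}=R_{kk}^2\,\big(B_{kk}+a^\top R'BR'a\big).$$

The first $n$ entries of $a$ vanish, and the others are i.i.d. $\mathcal N(0,1/n)$. Apply Proposition D.2(b) conditionally on $R'$, followed by a union bound and Borel–Cantelli. Almost surely, uniformly in $k$,

$$a^\top Ka=\tau_v(K)+O(n^{-1/4}\log^2n)\qquad\text{for }K\in\{R',\,R'BR'\}.$$

Finally, $R-R'$ and $RBR-R'BR'$ have rank at most $2$ and norm $O(\log^2n)$. Their partial traces are thus $O(n^{-1}\log^2 n)$. The case $k>n$ is symmetric. ∎

### B.2 Right edge of the bulk

**Lemma B.2.** *If some pair is feasible at level $s$, then $\limsup\sigma_1(W^*)\le s$ almost surely.*

*Proof.* Let $h_0\sim\mathcal N(0,1/n)$, $h_u\sim\mathcal N(0,I_n/n)$ and $h_v\sim\mathcal N(0,I_d/n)$ be independent of each other and of $\widetilde W$. On the set $\{(p,q):p^\top D_up=q^\top D_vq=1\}$, consider

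$$X_{p,q}=p^\top\widetilde Wq+h_0\|p\|\|q\|,\qquad Y_{p,q}=\|q\|\langle h_u,p\rangle+\|p\|\langle h_v,q\rangle .$$

Their covariances satisfy

$$n\,\mathbb E[X_{p,q}X_{p',q'}-Y_{p,q}Y_{p',q'}]=\big(\|p\|\|p'\|-\langle p,p'\rangle\big)\big(\|q\|\|q'\|-\langle q,q'\rangle\big)\ge0,$$

with equality when $(p,q)=(p',q')$. Jensen's inequality in $h_0$ and Slepian's inequality (Proposition D.1) give

$$\mathbb E\,\sigma_1(W^*)\le\mathbb E\sup X\le\mathbb E\sup Y .$$

Let $(b,c)$ be feasible, and put $M=sD_u-bI$ and $N=sD_v-cI$. As the covariances have no outliers, $M$ and $N$ are uniformly positive definite for large $n$. Completing two squares,

$$\begin{aligned}2Y_{p,q}&\le p^\top Mp+\|q\|^2\,h_u^\top M^{-1}h_u+q^\top Nq+\|p\|^2\,h_v^\top N^{-1}h_v\\&=2s+\|q\|^2\big(h_u^\top M^{-1}h_u-c\big)+\|p\|^2\big(h_v^\top N^{-1}h_v-b\big).\end{aligned}$$

The two Gaussian quadratic forms have variance $O(1/n)$, and their means tend to $f_s(b)\le c$ and $g_s(c)\le b$. Since $\|p\|$ and $\|q\|$ are bounded, $\limsup\mathbb E\,\sigma_1(W^*)\le s$. Moreover, $\sigma_1(W^*)$ is an $O(n^{-1/2})$-Lipschitz function of $\sqrt n\,\widetilde W$. Proposition D.2(a) and Borel–Cantelli finish the proof. ∎

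The next lemma is the converse.

**Lemma B.3.** *Fix $s>0$ and a realization on which Lemma B.1 holds. Suppose that $\sigma_3(W^*)\le s-\varepsilon$ along a subsequence, for some $\varepsilon>0$. Then, along a further subsequence, $(\tau_v(R),\tau_u(R))$ converges to a solution at level $s$.*

*Proof.* By (15) and the min-max principle, $H_s$ has at most two eigenvalues below $\varepsilon'=\varepsilon\min(b^*,c^*)$. Let $T$ be the inverse of $H_s$ on the eigenspaces with eigenvalue at least $\varepsilon'$, and zero on the others. Then $0\le T_{kk}\le1/\varepsilon'$, and

$$\|R-T\|_F^2\le(n+d)\,\zeta^2/\varepsilon'^4+2/\zeta^2=o(n).$$

Consequently the partial traces of $R$ and $T$ differ by $o(1)$, and $R_{kk}=T_{kk}+o(1)$ uniformly outside a set of $o(n)$ indices.

Pass to a subsequence along which $(\tau_v(T),\tau_u(T))\to(b,c)$. For the non-exceptional indices $k\le n$, the first identity in (16) gives

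$$T_{kk}\,(sD_{kk}-b)=1+o(1),$$

and hence $sD_{kk}-b\ge\varepsilon'-o(1)$. Weak convergence of the spectrum of $\Xi$ now shows that $s\bar D_u-b\ge\varepsilon'$ almost surely, so $b$ lies in the domain of $f_s$. Averaging $T_{kk}=(sD_{kk}-b)^{-1}+o(1)$ gives $c=f_s(b)$, because the exceptional indices contribute $o(1)$ to $\tau_u(T)$. The indices $k>n$ give $b=g_s(c)$ in the same way. ∎

There is no solution at a level $s<\sigma_2^*$. Applying Lemma B.3 to all rational such $s$ gives $\liminf\sigma_3(W^*)\ge\sigma_2^*$, while Lemma B.2 gives $\limsup\sigma_1(W^*)\le\sigma_2^*$. Since $A^*-W^*$ has rank at most one, $\sigma_3(W^*)\le\sigma_2(A^*)\le\sigma_1(W^*)$. With part 1 of Proposition 4.1, we conclude that almost surely

$$\lim\sigma_2(A^*)=\lim\sigma_1(W^*)=\sigma_2^*<1. \tag{17}$$

### B.3 Proof of Theorem 4.2

From now on $s=1$ and $T=H_1^{-1}$. By (15) and (17), almost surely $T$ is eventually positive definite with norm bounded by a constant, and $\|R-T\|\to0$. Define

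$$r_u(t)=\frac{\lambda\mu^*}{t(\lambda\mu^*+t)},\qquad r_v(t)=\frac{\lambda\nu^*}{t(\lambda\nu^*+t)},$$

so that (2) becomes

$$\mathbb E\,r_u(\bar\Xi)=\nu^*/\lambda,\qquad \delta^{-1}\,\mathbb E\,r_v(\bar\Sigma)=\mu^*/\lambda. \tag{18}$$

**Lemma B.4.** *Almost surely, uniformly over $k\le n$,*

$$\mu^*T_{kk}/\Xi_{kk}=r_u(\Xi_{kk})+o(1),\qquad (TBT)_{kk}=r_u(\Xi_{kk})+o(1).$$

*The same holds in the second block, with $\nu^*,\Sigma,r_v$ in place of $\mu^*,\Xi,r_u$.*

*Proof.* It suffices to prove the claim along some further subsequence of any given subsequence. By Lemma B.3, we may assume that $(\tau_v(T),\tau_u(T))$ tends to a solution $(b,c)$ at level $1$. We may also assume that $(\tau_u(TBT),\tau_v(TBT))\to(t_u,t_v)\in[0,\infty)^2$. By (16), uniformly over $k\le n$,

$$T_{kk}=\frac1{D_{kk}-b}+o(1),\qquad (TBT)_{kk}=\frac{{\mu^*}^2/\Xi_{kk}+t_v}{(D_{kk}-b)^2}+o(1). \tag{19}$$

Averaging the second formula, and its analogue for $k>n$, gives

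$$t_u=\mathbb E\left[\frac{{\mu^*}^2/\bar\Xi+t_v}{(\bar D_u-b)^2}\right],\qquad t_v=\frac1\delta\,\mathbb E\left[\frac{{\nu^*}^2/\bar\Sigma+t_u}{(\bar D_v-c)^2}\right]. \tag{20}$$

In particular $t_u>f_1'(b)\,t_v$ and $t_v>g_1'(c)\,t_u$, so the slope of $(b,c)$ is less than $1$. Part 2 of Proposition 4.1 gives $(b,c)=(b^*,c^*)$.

The linear system (20) has determinant $1-f_1'(b^*)g_1'(c^*)\ne0$. Its solution is $(t_u,t_v)=(\nu^*/\lambda,\mu^*/\lambda)$, as follows from (18), the identity

$$\frac{{\mu^*}^2/t+\mu^*/\lambda}{(\mu^*+t/\lambda)^2}=\frac{\mu^*/t}{\mu^*+t/\lambda}=r_u(t),$$

and its analogue for $r_v$. Since $D_{kk}-b^*=\mu^*+\Xi_{kk}/\lambda$, the same identity turns (19) into the claim. ∎

*Proof of Theorem 4.2.* All limits below are in probability.

**Step 1: statistics of $w$.** With $z=(u^*,v^*)/\sqrt n$, the vector in (12) is $w=TB^{1/2}z$. Let $\phi$ be continuous on $(0,\infty)$. Both $x^\top\phi(\Xi)w_u$ and $w_u^\top\phi(\Xi)w_u$ are quadratic forms in $z$, with matrices that are independent of $z$ and bounded with high probability. By Proposition D.3, they equal, up to $o_P(1)$,

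$$\frac1n\sum_{k\le n}\phi(\Xi_{kk})\,\frac{\mu^*T_{kk}}{\Xi_{kk}}\qquad\text{and}\qquad\frac1n\sum_{k\le n}\phi(\Xi_{kk})\,(TBT)_{kk},$$

respectively. Lemma B.4, applied to each block, gives

$$\begin{aligned}x^\top\phi(\Xi)w_u,\quad w_u^\top\phi(\Xi)w_u&\ \to\ \mathbb E[\phi(\bar\Xi)\,r_u(\bar\Xi)],\\ y^\top\phi(\Sigma)w_v,\quad w_v^\top\phi(\Sigma)w_v&\ \to\ \delta^{-1}\,\mathbb E[\phi(\bar\Sigma)\,r_v(\bar\Sigma)].\end{aligned} \tag{21}$$

**Step 2: $w$ gives the top singular pair.** Take $\phi=1$ and use (18). Then $\langle x,w_u\rangle\to\nu^*/\lambda$, $\langle y,w_v\rangle\to\mu^*/\lambda$ and $\|w\|^2\to\rho>0$. Since $L=H_1-\lambda\mathcal S(xy^\top)$,

$$Lw=\begin{pmatrix}(\mu^*-\lambda\langle y,w_v\rangle)\,x\\(\nu^*-\lambda\langle x,w_u\rangle)\,y\end{pmatrix}=o_P(1).$$

Now $L=D^{1/2}(I-\mathcal S(A^*))D^{1/2}$, so $I-\mathcal S(A^*)$ has an eigenvalue tending to $0$. This matrix has the eigenvector $(u_1,v_1)$ with eigenvalue $1-\sigma_1(A^*)$, and all its other eigenvalues are at least $1-\sigma_2(A^*)$. By (17), we must have $\sigma_1(A^*)\to1$. This proves (9).

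The same description of the spectrum shows that, whenever $\sigma_2(A^*)<1$,

$$\operatorname{dist}(a,\mathbb R\hat w)\le\frac{\|D^{-1}\|}{1-\sigma_2(A^*)}\,\|La\|\qquad\text{for all }a\in\mathbb R^{n+d}, \tag{22}$$

because $D^{1/2}\hat w$ is parallel to $(u_1,v_1)$. Take $a=w$, and recall that $\|w\|^2\to\rho=\|\hat w\|^2$. We obtain

$$\hat w=\pm w+o_P(1). \tag{23}$$

Changing the signs of $u_1$ and $v_1$ together does not affect the theorem, so we take the sign to be $+$.

**Step 3: overlaps and errors.** By (7) and (23), $\hat u$ is a positive multiple of $a+o_P(1)$, where $a=\Xi^{1/2}(\lambda\mu^*I+\Xi)w_u$. Apply (21) with $\phi(t)=t(\lambda\mu^*+t)$ and with $\phi(t)=t(\lambda\mu^*+t)^2$. Since $\mathbb E\bar\Xi=1$,

$$\langle a,u^*\rangle/\sqrt n\to\lambda\mu^*,\qquad \|a\|^2\to\lambda\mu^*(\lambda\mu^*+1),\qquad \|u^*\|^2/n\to1 .$$

So the cosine of the angle between $\hat u$ and $u^*$ tends to $\eta_u$. In the second block, each of the three corresponding limits carries a factor $1/\delta$. These factors cancel, and the cosine tends to $\eta_v$. This proves (10).

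By the normalization of the estimators, $\langle\hat u,u^*\rangle/n\to\eta_u^2$ and $\langle\hat v,v^*\rangle/d\to\eta_v^2$. Expanding the squares gives (11). For example, the last error tends to $1-2\eta_u^2\eta_v^2+\eta_u^2\eta_v^2$. ∎

## C Proof of Theorem 5.1

**Above the threshold.** Assume (3). Let $w^*=(x,y)$ and $\Gamma=\mathbb E[w^*{w^*}^\top\mid A]$. With Gaussian priors, $\|x\|^2\to\mathbb E[\bar\Xi^{-1}]$ and $\|y\|^2\to\mathbb E[\bar\Sigma^{-1}]/\delta$, with convergence of all moments. The posterior density of $w^*$ is proportional to $e^{-n\lambda V}$, where

$$V(p,q)=\frac{p^\top\Xi p+q^\top\Sigma q}{2\lambda}+\frac\lambda2\|p\|^2\|q\|^2-p^\top\widetilde Aq .$$

This density is a Gaussian density times a bounded likelihood, and $V$ is a polynomial. We may therefore integrate by parts:

$$\mathbb E\big[\nabla V(w^*)\,{w^*}^\top\mid A\big]=\frac1{n\lambda}I_{n+d}.$$

Direct differentiation gives $\nabla V(w^*)=Lw^*+e$, with

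$$e=\Big(\big(\lambda\|y\|^2-\mu^*-b^*\big)x,\ \big(\lambda\|x\|^2-\nu^*-c^*\big)y\Big).$$

By (5), $\mathbb E\|e\|^2\to0$. Since $L$ is a function of $A$,

$$\mathbb E\|L\Gamma\|_F\le\frac{\sqrt{n+d}}{n\lambda}+\mathbb E\big[\|e\|\,\|w^*\|\big]\to0 .$$

Let $\Pi=\hat w\hat w^\top/\rho$ be the projection onto $\mathbb R\hat w$, which is also a function of $A$. Applying (22) to each column of $\Gamma$ gives $\|(I-\Pi)\Gamma\|_F\to0$ in probability. As $\Gamma$ is symmetric, $\|\Gamma-\Pi\Gamma\Pi\|_F\to0$ in probability as well. Furthermore,

$$\Pi\Gamma\Pi=\rho^{-2}\,\mathbb E\big[\langle\hat w,w^*\rangle^2\mid A\big]\,\hat w\hat w^\top,$$

and $\langle\hat w,w^*\rangle^2\to\rho^2$ in probability, by (18), (21) and (23). All moments of $\|w^*\|$ are bounded, and $\|\Gamma\|_F\le\mathbb E[\|w^*\|^2\mid A]$. Uniform integrability thus yields

$$\mathbb E\big\|\Gamma-\hat w\hat w^\top\big\|_F^2\to0. \tag{24}$$

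The posterior means in (13) are the blocks of $n\Gamma$. Those in (14) are the same blocks multiplied on each side by $\Xi^{1/2}$ or $\Sigma^{1/2}$. So (24) proves the optimality of $\check u,\check v$. For the values, (21) and (23) with $\phi(t)=1$ and $\phi(t)=t$ give

$$\|\hat w_u\|^2\to q_u^*,\qquad \tfrac nd\|\hat w_v\|^2\to q_v^*,\qquad \|\Xi^{1/2}\hat w_u\|^2\to m_u,\qquad \tfrac nd\|\Sigma^{1/2}\hat w_v\|^2\to m_v,$$

and these random variables are bounded. By Pythagoras and (24),

$$\operatorname{mmse}(\tilde u^*,\tilde v^*)=\frac nd\,\mathbb E\big[\|x\|^2\|y\|^2-\|\hat w_u\|^2\|\hat w_v\|^2\big]+o(1)\to\mathbb E[\bar\Xi^{-1}]\,\mathbb E[\bar\Sigma^{-1}]-q_u^*q_v^* .$$

The other five limits follow from the same computation with the corresponding pair of norms.

**At and below the threshold.** Let $\lambda_0$ give equality in (3), and let $\lambda\le\lambda_0<\lambda'$. An observation with parameter $\lambda$ can be produced from one with parameter $\lambda'$ by rescaling and adding independent noise. Each MMSE at $\lambda$ therefore lies between the MMSE at $\lambda'$ and the error of the zero estimator.

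As $\lambda'\downarrow\lambda_0$, the pair $(\mu^*,\nu^*)$ at $\lambda'$ stays bounded, by (5). Each of its limit points solves (2) at $\lambda_0$, and so equals $(0,0)$. The limits of the lower and upper bounds thus coincide, which proves (13) and (14) at $\lambda$. ∎

## D Auxiliary lemmas

**Proposition D.1 (Slepian's inequality [19, Theorem 7.2.1]).** *Let $X,Y$ be centered Gaussian processes with continuous paths on a compact subset of a Euclidean space. If $\mathbb EX_t^2=\mathbb EY_t^2$ and $\mathbb EX_tX_{t'}\ge\mathbb EY_tY_{t'}$ for all $t,t'$, then $\mathbb E\sup X\le\mathbb E\sup Y$.*

**Proposition D.2 (Gaussian concentration).** *Let $G\sim\mathcal N(0,I_m)$.*

*(a) If $F$ is $\ell$-Lipschitz, then $\mathbb P(F(G)-\mathbb EF(G)>t)\le e^{-t^2/(2\ell^2)}$ for all $t>0$.*

*(b) If $m\le Cn$ and $K$ is a deterministic complex symmetric matrix, then*

$$\mathbb P\big(|G^\top KG-\operatorname{tr}K|>n^{3/4}\|K\|\big)\le4e^{-\sqrt n/C'},$$

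*where $C'$ depends only on $C$.*

Part (a) is [6, Theorem 5.6]. Part (b) is Bernstein's inequality [19, Theorem 2.8.2] for weighted sums of squared Gaussians, applied after diagonalizing the real and imaginary parts of $K$ separately.

**Proposition D.3 (Quadratic forms in the signals).** *Let $z=(u^*,v^*)/\sqrt n$. Let $K$ be a real random matrix of size $n+d$, independent of $z$, with $\mathbb P(\|K\|\le C)\to1$ for some constant $C$. Then $z^\top Kz-\operatorname{tr}(K)/n\to0$ in probability.*

*Proof.* Condition on $K$. We may assume that it is symmetric with $\|K\|\le C$. Note that $\mathbb E[z^\top Kz]=\operatorname{tr}(K)/n$.

Fix $\varepsilon\in(0,1)$. In the original coordinates, truncate and recenter the entries of the signals. This gives a vector $z'$ with independent centered entries such that $|z_k'|\le C_\varepsilon/\sqrt n$ and $\mathbb E(z_k-z_k')^2\le\varepsilon^2/n$. Then

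$$\operatorname{Var}(z'^\top Kz')\le2C_\varepsilon^4\,\|K\|_F^2/n^2\to0,$$

while

$$\mathbb E|z^\top Kz-z'^\top Kz'|\le C\,\mathbb E\big[\|z-z'\|\,\|z+z'\|\big]=O(\varepsilon).$$

Hence $\limsup\mathbb E|z^\top Kz-\operatorname{tr}(K)/n|=O(\varepsilon)$, uniformly over such $K$. Let $\varepsilon\to0$. ∎
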